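\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{theorem}[prop]{Theorem}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\BL}{\underline{\mathrm{BL}}}

\begin{document}

\title{Regularized Brascamp-Lieb inequalities by the second derivative test}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Maldague's theorem on the growth rate of regularized Brascamp-Lieb constants. We maximize a penalized entropy over the probability measures on a finite set and apply the second derivative test. The argument needs no induction, interpolation, or reduction to Gaussians, and its constant is locally uniform in the linear maps.
\end{abstract}

\maketitle

Given surjective linear maps $\pi_j:\R^n\to\R^{n_j}$ and exponents $p_j\in[0,1]$ for $j=1,\ldots,J$, the associated Brascamp-Lieb inequality asks for a constant $C$ with
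\begin{equation}\label{BL}
\int_{\R^n}\prod_{j=1}^Jf_j(\pi_jx)^{p_j}\,dx\le C\prod_{j=1}^J\Big(\int_{\R^{n_j}}f_j\Big)^{p_j}
\end{equation}
for all nonnegative $f_j\in L^1(\R^{n_j})$. The subject began with the work of Brascamp and Lieb on Young's inequality \cite{BL}. In 1990, Lieb showed that the best constant can be computed from Gaussian inputs \cite{lieb}. The question of when it is finite was answered by Barthe for maps of rank one \cite{barthe}, and by Bennett, Carbery, Christ, and Tao (BCCT) in general \cite{BCCT,BCCT2}.

We study the version of \eqref{BL} in which only the scales between $1$ and $R$ are present. Let $\BL(\vec\pi,\vec p,R)$ be the least $C$ such that
\begin{equation}\label{RBL}
\int_{[-R,R]^n}\prod_{j=1}^Jf_j(\pi_jx)^{p_j}\,dx\le C\prod_{j=1}^J\Big(\int_{\R^{n_j}}f_j\Big)^{p_j}
\end{equation}
whenever each $f_j$ is nonnegative, integrable, and constant on every lattice cube $y+[0,1)^{n_j}$, $y\in\Z^{n_j}$. Factors with $p_j=0$ are omitted. Maldague \cite[Theorem 1]{maldague} showed that the growth of this constant is governed by
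\[
\alpha=\alpha(\vec\pi,\vec p):=\max_{V\le\R^n}\Big[\dim V-\sum_{j=1}^Jp_j\dim\pi_j(V)\Big],
\]
where $V$ ranges over all subspaces. Note that $0\le\alpha\le n$, since $V=\{0\}$ is allowed. Our aim is a simpler proof of her theorem.

\begin{theorem}[\cite{maldague}]\label{main}
Let $n,J\ge1$, let $\vec p\in[0,1]^J$, and let $\pi_j:\R^n\to\R^{n_j}$ be surjective linear maps, where $1\le n_j\le n$. There are $c,C>0$, depending only on $\vec\pi$ and $\vec p$, such that
\[
cR^\alpha\le\BL(\vec\pi,\vec p,R)\le CR^\alpha\qquad\text{for all }R\ge1.
\]
\end{theorem}

Much of the interest in Theorem \ref{main} comes from multilinear Kakeya inequalities. Maldague combined it with Guth's induction on scales \cite{guth} to obtain such an inequality for arbitrary data $(\vec\pi,\vec p)$, and Zorin-Kranich proved an endpoint inequality in terms of the regularized constants \cite{ZK}.

The difficulty in Theorem \ref{main} is the upper bound, for which we know of two earlier proofs. The one in \cite{maldague} adapts the method of \cite{BCCT2}. It inducts on both $n$ and $J$, factors the integral through extremal subspaces while tracking a family of auxiliary norms, and interpolates between the vertices of a polytope of exponents. The case $\alpha=0$ is quoted from \cite{BCCT2}. The second proof, by B\'enard and He \cite{BH}, treats a variant with Gaussian cutoffs and gives an explicit constant. It makes the argument of \cite{BCCT} quantitative, and so rests on a regularized form of Lieb's theorem, which is proved by heat flow in \cite[\S8]{BCCT} and by optimal transport in \cite{ammari}.

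The proof below uses Jensen's inequality, the spectral theorem for symmetric matrices, compactness, and one second derivative. We restate \eqref{RBL} as an entropy inequality for a random point $X$ of a finite set, and consider the worst $X$. If its variance were large, the second derivative test would show that a subspace spanned by leading eigenvectors of its covariance matrix violates a robust form of the definition of $\alpha$. So the worst $X$ has bounded variance, and then it has bounded entropy. The same proof gives the following uniform statement. It is due to B\'enard and He, and sharpens \cite[Theorem 3]{maldague}.

\begin{theorem}[\cite{BH}]\label{locbd}
Let $\vec\pi$ and $\vec p$ be as in Theorem \ref{main}. There are $\nu,C>0$ such that
\[
\BL(\vec\pi',\vec p,R)\le CR^{\alpha(\vec\pi,\vec p)}
\]
for all $R\ge1$ and all linear maps $\pi_j':\R^n\to\R^{n_j}$ with $\|\pi_j'-\pi_j\|\le\nu$.
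\end{theorem}

Several ingredients have earlier sources, although we prove everything that we use. The passage to entropy is one direction of the duality of Carlen and Cordero-Erausquin \cite{CCE}. Perturbing a maximizing distribution multiplicatively and differentiating twice is the perturbation method of information theory; see Gohari and Anantharam \cite{GA}, and Beigi and Gohari \cite{BG} for related variance inequalities. Lemma \ref{compact} is a form of a compactness argument found in \cite{BCCT,stabBL,maldague}, and its conclusion is essentially the perceptivity condition of \cite{BH}. Applying the dimension condition to the eigenspaces of a quadratic form is how Gaussian inputs are handled in \cite[\S5]{BCCT}. What appears to be new is the use of a penalty and the second derivative test to confine a maximizer to the unit scale. This takes the place of both the induction and Lieb's theorem.

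In \S\ref{lower}, we recall the example behind the lower bound. In \S\ref{upper}, we deduce the upper bound from an entropy inequality, Proposition \ref{tech}, and then prove that inequality. Theorem \ref{locbd} is proved in \S\ref{stab}. Throughout, $P_V$ is the orthogonal projection onto $V$, and $c,C$ denote positive constants which depend only on $\vec\pi$ and $\vec p$ and may change from line to line.

\section{Lower bound for $\BL(\vec\pi,\vec p,R)$}\label{lower}

We use the example of \cite[\S5]{BCCT2}, as does \cite{maldague}.

\begin{proof}[Proof of the lower bound in Theorem \ref{main}]
Let $V$ attain the maximum defining $\alpha$, and put
\[
S=\{x\in\R^n:|P_Vx|\le R/2,\ |P_{V^\perp}x|\le1/2\}.
\]
Then $S\subset[-R,R]^n$ and $|S|\ge cR^{\dim V}$. Let $f_j$ be the indicator function of the union of the lattice cubes that meet $\pi_j(S)$. This union lies within distance $\|\pi_j\|+\sqrt n$ of a ball of radius $\|\pi_j\|R$ in $\pi_j(V)$, so $\int f_j\le CR^{\dim\pi_j(V)}$. The integrand on the left of \eqref{RBL} equals $1$ on $S$. Hence
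\[
cR^{\dim V}\le\BL(\vec\pi,\vec p,R)\prod_{j=1}^JR^{p_j\dim\pi_j(V)}.\qedhere
\]
\end{proof}

\section{Upper bound for $\BL(\vec\pi,\vec p,R)$}\label{upper}

If a random variable $X$ takes finitely many values and has law $\mu$, its entropy is $H(X)=-\sum_x\mu(x)\log\mu(x)\ge0$. Let $g\ge0$ be a summable function on a countable set containing the support of $\mu$, and suppose $g>0$ on that support. Jensen's inequality, applied to $\E\log(g(X)/\mu(X))$, gives
\begin{equation}\label{gibbs}
H(X)+\E\log g(X)\le\log\sum_xg(x),
\end{equation}
with equality when $\mu$ is proportional to $g$.

For a random vector $X$ in $\R^n$, we always write
\[
Y_j=\lfloor\pi_jX\rfloor\in\Z^{n_j}\qquad\text{and}\qquad s=1+\E|X-\E X|^2,
\]
where the integer part is taken in each coordinate. Thus $Y_j$ is a function of $X$, and $|\pi_jX-Y_j|^2\le n$.

\begin{prop}\label{tech}
There is a constant $C$ such that, for every $a\in\R^n$ and every random vector $X$ taking finitely many values in $a+\Z^n$,
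\[
H(X)-\sum_{j=1}^Jp_jH(Y_j)\le\frac\alpha2\log s+C.
\]
\end{prop}

We first check that this is enough.

\begin{proof}[Proof of the upper bound in Theorem \ref{main}]
Normalize so that $\sum_{y\in\Z^{n_j}}f_j(y)=\int f_j=1$. Let $F(x)=\prod_jf_j(\pi_jx)^{p_j}$ on $[-R,R]^n$, and let $F=0$ elsewhere. Then
\[
\int_{\R^n}F=\int_{[0,1)^n}M(a)\,da,\qquad\text{where }M(a)=\sum_{x\in a+\Z^n}F(x).
\]
If $M(a)>0$, let $X$ have law $F/M(a)$ on $a+\Z^n$. We have $f_j(\pi_jX)=f_j(Y_j)$ and $s\le1+nR^2$. Using the equality case of \eqref{gibbs} for $X$, then \eqref{gibbs} for each $Y_j$, and then Proposition \ref{tech}, we get
\begin{align*}
\log M(a)&=H(X)+\sum_jp_j\,\E\log f_j(Y_j)\\
&\le H(X)-\sum_jp_jH(Y_j)\le\frac\alpha2\log(1+nR^2)+C.
\end{align*}
So $M(a)\le CR^\alpha$ for every $a$, and $\int F\le CR^\alpha$.
\end{proof}

The definition of $\alpha$ enters the proof of Proposition \ref{tech} through the following lemma, in which $\pi_j^*$ is the transpose of $\pi_j$.

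\begin{lemma}\label{compact}
There is $\kappa>0$ with the following property. For every $V\le\R^n$, there are subspaces $W_j\le\R^{n_j}$ such that
\begin{equation}\label{robust}
\dim V-\sum_{j=1}^Jp_j\dim W_j\le\alpha\qquad\text{and}\qquad|P_V\pi_j^*w|\ge\kappa|w|\quad\text{for all }w\in W_j.
\end{equation}
\end{lemma}

\begin{proof}
For a single $V$, take $W_j=\pi_j(V)$. The kernel of $P_V\pi_j^*$ is $W_j^\perp$, so \eqref{robust} holds with some $\kappa_V>0$. The same $W_j$ serve, with constant $\kappa_V/2$, for all subspaces in a neighborhood of $V$ in its Grassmannian. By compactness, finitely many such neighborhoods cover all the Grassmannians of $\R^n$. Take the least of their constants.
\end{proof}

\begin{proof}[Proof of Proposition \ref{tech}]
Define the penalty
\[
\psi(s)=\frac\alpha2\log s-s^{-1/(2n)}\qquad(s\ge1).
\]
It is increasing and concave, and $-1\le\psi(s)\le\frac\alpha2\log s$. Fix a finite nonempty set $\Omega\subset a+\Z^n$. The quantity
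\[
\Phi=H(X)-\sum_jp_jH(Y_j)-\psi(s)
\]
is a continuous function of the law of $X$, so it has a maximum on the simplex of probability measures on $\Omega$. It suffices to bound this maximum independently of $a$ and $\Omega$.

From now on, let $X$ have a maximizing law $\mu$, and put
\[
Z=X-\E X,\qquad\eta=s^{-1/n},\qquad\text{so that}\qquad2s\psi'(s)=\alpha+\frac{\sqrt\eta}{n}.
\]
The sum of $g(x)=e^{-|x-\E X|^2}$ over $a+\Z^n$ is at most $(1+\sqrt\pi)^n<3^n$. By \eqref{gibbs},
\[
\Phi(\mu)\le H(X)+1\le s+n\log3.
\]
It therefore remains to show that $\eta\ge c$. We may assume that $\eta\le1/2$.

\medskip
\noindent\emph{Step 1: the second derivative test.}
For functions of $X$, let $\|\cdot\|$ be the norm of $L^2(\mu)$. Let $Q_ju=\E[u\mid Y_j]$, which is the orthogonal projection of $u$ onto the space of functions of $Y_j$.

Suppose that $\E u=0$. For small $|t|$, the measure $(1+tu)\mu$ is a probability measure with the same support as $\mu$. Passing to it multiplies the probability of $\{Y_j=y\}$ by $1+t\,\E[u\mid Y_j=y]$, and replaces $s$ by
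\[
s+t\,\E\big[u|Z|^2\big]-t^2\big|\E[uZ]\big|^2.
\]
Here $\E$ and $Z$ still refer to $\mu$. Since $(x\log x)''=1/x$, the second derivatives of $H(X)$ and $H(Y_j)$ at $t=0$ are $-\|u\|^2$ and $-\|Q_ju\|^2$. Since $\psi''\le0$, the second derivative of the penalty is at most $-2\psi'(s)|\E[uZ]|^2$. As $\Phi$ has a maximum at $t=0$, we conclude that
\begin{equation}\label{second}
\sum_jp_j\|Q_ju\|^2+2\psi'(s)\big|\E[uZ]\big|^2\le\|u\|^2.
\end{equation}

\medskip
\noindent\emph{Step 2: linear test functions.}
Let $e_1,\ldots,e_n$ be an orthonormal eigenbasis of the covariance matrix $\E[ZZ^T]$, with eigenvalues $\lambda_1\ge\cdots\ge\lambda_n\ge0$. The numbers $s_k=1+\sum_{i>k}\lambda_i$ go from $s_0=s=\eta^{-n}$ to $s_n=1$, so $s_k\le\eta s_{k-1}$ for some $k\in\{1,\ldots,n\}$. Fix this $k$. Then $\lambda_k=s_{k-1}-s_k\ge s_{k-1}/2>0$, and hence
\begin{equation}\label{gap}
s_k\le2\eta\lambda_k\qquad\text{and}\qquad\lambda_1+\cdots+\lambda_k=s-s_k\ge(1-\eta)s.
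\end{equation}
Let $V$ be the span of $e_1,\ldots,e_k$, and let $L=\{\langle Z,v\rangle:v\in V\}\subset L^2(\mu)$. The functions $u_i=\lambda_i^{-1/2}\langle Z,e_i\rangle$, $1\le i\le k$, form an orthonormal basis of $L$. They have mean zero, and $\E[u_iZ]=\lambda_i^{1/2}e_i$. Summing \eqref{second} over this basis and using \eqref{gap} gives
\begin{equation}\label{trace}
\sum_jp_jT_j+(1-\eta)\Big(\alpha+\frac{\sqrt\eta}{n}\Big)\le\dim V,\qquad\text{where }T_j=\sum_{i=1}^k\|Q_ju_i\|^2.
\end{equation}
The number $T_j$ is the trace of the quadratic form $u\mapsto\|Q_ju\|^2$ on $L$, so it may be computed in any orthonormal basis of $L$.

\medskip
\noindent\emph{Step 3: counting dimensions.}
Take the subspaces $W_j$ that Lemma \ref{compact} provides for $V$, and fix $j$. For $w\in W_j$, let $h_w=\langle Z,P_V\pi_j^*w\rangle\in L$. By \eqref{robust},
\[
\|h_w\|^2\ge\lambda_k|P_V\pi_j^*w|^2\ge\kappa^2\lambda_k|w|^2.
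\]
In particular, the functions $h_w$ form a subspace $L_j\le L$ of dimension $\dim W_j$. Each $h_w$ is close to a function of $Y_j$, because
\[
h_w=\langle Y_j-\pi_j\E X,w\rangle+\langle\pi_jX-Y_j,w\rangle-\langle\pi_jP_{V^\perp}Z,w\rangle.
\]
Indeed, the first term on the right is a function of $Y_j$, while $|\pi_jX-Y_j|^2\le n\le ns_k$ and $\E|P_{V^\perp}Z|^2\le s_k$. Together with \eqref{gap}, this yields
\[
\|h_w-Q_jh_w\|^2\le2(n+\|\pi_j\|^2)s_k|w|^2\le4(n+\|\pi_j\|^2)\kappa^{-2}\eta\,\|h_w\|^2.
\]
By Pythagoras' theorem, $\|Q_jh\|^2\ge1-C\eta$ for every unit vector $h\in L_j$. Computing $T_j$ in an orthonormal basis of $L$ which extends one of $L_j$, we obtain $T_j\ge\dim W_j-C\eta$. Now \eqref{trace} and \eqref{robust} give
\[
(1-\eta)\Big(\alpha+\frac{\sqrt\eta}{n}\Big)\le\dim V-\sum_jp_j\dim W_j+C\eta\le\alpha+C\eta.
\]
Since $\eta\le1/2$, it follows that $\sqrt\eta\le2n(C+\alpha)\eta$. Thus $\eta\ge c$, as required.
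\end{proof}

\section{Stability of $\BL(\vec\pi,\vec p,R)$}\label{stab}

Local uniformity comes from reading off what the constant in \S\ref{upper} depends on.

\begin{proof}[Proof of Theorem \ref{locbd}]
The argument of \S\ref{upper} proves the bound $CR^\alpha$ for any linear maps and any number $\alpha\in[0,n]$ for which the conclusion of Lemma \ref{compact} holds. The resulting $C$ depends only on $n$, $\vec p$, $\kappa$, and an upper bound for the norms of the maps. Let $\alpha=\alpha(\vec\pi,\vec p)$, let $\kappa$ be given by Lemma \ref{compact} for $\vec\pi$, and set $\nu=\kappa/2$. If $\|\pi_j'-\pi_j\|\le\nu$ for all $j$, then \eqref{robust} holds for $\vec\pi'$ with the same $\alpha$ and $W_j$, and with $\kappa/2$ in place of $\kappa$. Also $\|\pi_j'\|\le\|\pi_j\|+\nu$. So one constant $C$ works for all such $\vec\pi'$.
\end{proof}

We have not used the finiteness criterion of BCCT, and its harder direction now follows. Suppose that $\alpha=0$ and $\sum_jp_jn_j=n$. Letting $R\to\infty$ in Theorem \ref{main} gives \eqref{BL} for inputs that are constant on lattice cubes. By scaling, it holds with the same constant for inputs that are constant on dyadic cubes of side $2^{-m}$. For general inputs, replace each $f_j$ by its averages over these cubes, let $m\to\infty$, and use the Lebesgue differentiation theorem and Fatou's lemma. Starting from Theorem \ref{locbd} instead gives the local boundedness of the constant in \eqref{BL}, first proved by Bennett, Bez, Flock, and Lee \cite{stabBL}.

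\end{document}
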